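# A short proof of the multifractal spectrum of ground state-transformed jump processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lőrinczi and Yang determined the Hölder spectrum of every weak solution of the ground state SDE. We give a short, self-contained proof. It uses no random covering theorem, no ubiquity theorem, no exponential estimate and no formula for the pointwise exponent, and it does not assume the corresponding theorem for Lévy processes. It also removes the extra smoothness of the ground state that was required when the Blumenthal–Getoor index is below 1.

## 1. The theorem

Let $\sigma$ be a $d\times d$ matrix. Let $\nu$ be a symmetric Lévy measure on $\mathbb R^d\setminus\{0\}$ of infinite mass, with Blumenthal–Getoor index
$$\beta=\inf\Big\{p>0:\int_{|z|\le1}|z|^p\,\nu(dz)<\infty\Big\}\in[0,2].$$
Let $\varphi>0$ be a function on $\mathbb R^d$ such that $\log\varphi$ is locally Lipschitz, and put $R(x,z)=\varphi(x+z)/\varphi(x)$. Let $b:\mathbb R^d\to\mathbb R^d$ be Borel and locally bounded. Consider the equation
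$$
\begin{aligned}
M_t=M_0&+\sigma B_t+\int_0^t\sigma b(M_s)\,ds+\int_0^t\!\int_{|z|\le1}z\,\big(R(M_s,z)-1\big)\,\nu(dz)\,ds\\
&+\int_0^t\!\int_{|z|\le1}\!\int_0^\infty z\,\mathbf 1_{\{v\le R(M_{s-},z)\}}\,\widetilde N(ds,dz,dv)\\
&+\int_0^t\!\int_{|z|>1}\!\int_0^\infty z\,\mathbf 1_{\{v\le R(M_{s-},z)\}}\,N(ds,dz,dv).
\end{aligned}\tag{1}
$$
A weak solution is a càdlàg process $M$ that satisfies (1) and is adapted to some filtration $(\mathcal F_t)$. Here $B$ is an $(\mathcal F_t)$-Brownian motion, $N$ is an $(\mathcal F_t)$-Poisson measure with intensity $ds\,\nu(dz)\,dv$, and $\widetilde N$ is the compensated measure.

The *ground state SDE* of [LY] is the case where $\varphi$ is the ground state $\varphi_0$ of a non-local Schrödinger operator and $b=\nabla\log\varphi_0$. That paper assumes that $\nu$ is symmetric and infinite and that $\nabla\log\varphi_0$ is locally bounded. Its hypotheses therefore imply ours.

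Write $f\in C^g(t)$ if $|f(u)-P(u)|\le C|u-t|^g$ for some polynomial $P$ and all $u$ near $t$. One may take $\deg P<g$, so $P=f(t)$ when $g\le 1$. The Hölder exponent is $H_f(t)=\sup\{g>0:f\in C^g(t)\}$, with $\sup\emptyset=0$. We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=-\infty$.

**Theorem.** *Assume that $\sigma\ne0$ or $\beta>0$. Put $h_*=1/2$ if $\sigma\neq0$, and $h_*=1/\beta$ if $\sigma=0$. Let $M$ be any weak solution of (1). Almost surely, for every $h>0$ and every nonempty open interval $U\subset(0,\infty)$,*
$$
\dim\{t\in U:H_M(t)=h\}=
\begin{cases}
\beta h,& h<h_*,\\
1,& h=h_*,\\
-\infty,& h>h_*.
\end{cases}\tag{2}
$$

### Previous results

Jaffard [J] proved (2) for Lévy processes, under a summability condition that holds whenever $\beta<2$. For $\beta=0$ his result holds for each fixed $h$; see [D, Theorem 1]. Balança [B] simplified the proof and removed the summability condition. Xu [X] and Yang [Y] adapted the method to Boltzmann processes and to jump diffusions.

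The main theorem of Lőrinczi and Yang [LY, Theorem 3.2] is (2) for the ground state SDE, on the whole time axis, in three cases:

- $\sigma\ne0$ (their proof treats $\beta>0$);
- $\sigma=0$ and $1\le\beta\le2$;
- $\sigma=0$, $0<\beta<1$, and $\varphi_0\in C^{k+1}$ with $k\ge1/\beta$.

Theirs is the only proof of this theorem that I know. It follows [J, B, X] and has five steps:

1. Enlarge the probability space and thin the jumps to a Poisson process.
2. Apply Shepp's covering theorem.
3. Prove a uniform exponential bound on increments, by Itô's formula and Gronwall's lemma.
4. Identify $H_M(t)$ at every $t$ in terms of a rate of approximation by jump times.
5. Apply a ubiquity theorem, with a logarithmic gauge, to specially modified limsup sets.

### What is new

The proof below needs none of these five steps. It rests on two observations.

- The upper bound only requires *counting* the dyadic intervals with large oscillation. Doob's inequality and a first moment do this.
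- Along a sparse sequence of scales, *every* dyadic interval contains a large jump. This is a union bound. A random point whose binary digits are occasionally steered towards these jumps then gives the lower bound.

Apart from the basic properties of Poisson integrals and Brownian motion, we use only Doob's inequality and the Borel–Cantelli lemma, and Baire's theorem when $\beta=0$.

The statement is also stronger. The hypothesis $\varphi_0\in C^{k+1}$ is gone, so the change of multifractal behaviour conjectured in [LY, §3.3] for rougher ground states does not occur in the spectrum. The case $\beta=0$ is proved for all $h$ simultaneously. The pointwise formula of step 4 is bypassed, not reproved.

Several ingredients are classical. Fact (J) below is Jaffard's jump lemma, and the use of a measure to discard $\{H<h\}$ also goes back to [J]. Lemma 1 is a conditional form of Pruitt's inequality [P]. The count in Lemma 2 is the usual upper bound of the multifractal formalism. Lemma 4 is a Cantor construction of Jarník type, as in [F, Chapters 4 and 10]. Lemma 5 uses the consecutive-increments argument of [DEK].

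## 2. Preliminaries

If $f$ is càdlàg and $f\in C^g(t)$, then $|\Delta f(s)|\le2C|s-t|^g$ for $s$ near $t$, because polynomials do not jump. This gives the following fact.

**(J)** *If $\delta_k\to0$ and $f$ has a jump of size at least $\delta_k^{\,h+o(1)}$ within distance $\delta_k$ of $t$, then $H_f(t)\le h$.*

From now on $\nu$ and $N$ are restricted to $|z|\le1$. We work with processes of the form
$$
Z_t=\int_0^t\!\!\int z\,(\rho_s(z)-1)\,\nu(dz)\,ds+\int_0^t\!\!\iint z\,\mathbf 1_{\{v\le\rho_s(z)\}}\,\widetilde N(ds,dz,dv),
\qquad
W_t=\sigma B_t+\int_0^t\sigma b_s\,ds,
$$
where $\rho_s(z)$ and $b_s$ are predictable and, for some constant $L$,
$$
L^{-1}\le\rho_s(z)\le L,\qquad|\rho_s(z)-1|\le L|z|,\qquad|b_s|\le L.\tag{3}
$$

**Reduction.** *It suffices to prove (2) for $Z+W$ and $U=(0,1)$.*

Indeed, an affine change of time preserves this class of processes, multiplying $\nu$ and $\sigma$ by positive constants. So (2) for $Z+W$ follows on all intervals with rational endpoints.

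Given $M$ and $\kappa\in\mathbb N$, let $\pi$ be the projection onto the closed ball of radius $\kappa$. Take $\rho_s(z)=R(\pi M_{s-},z)$ and $b_s=b(\pi M_{s-})$. Then (3) holds. Until $M$ leaves the ball, $M-M_0-Z-W$ is the last term of (1). That term is a step function with locally finitely many jumps, and $H_M=0$ at these jump times.

After these times are removed, any $U$ is a countable union of rational open intervals on each of which $M-Z-W$ is constant for some $\kappa$. Since Hausdorff dimension is countably stable, (2) follows for $M$.

Below, sets such as $\{H_Z\le h\}$ are subsets of $(0,1)$. A *dyadic interval of generation $n$* is an interval $[j2^{-n},(j+1)2^{-n}]\subset[0,1]$.

## 3. The upper bound

For $I=[t_0,t_1]$ and $0<r\le1$, put
$$
\operatorname{osc}(I)=\sup_{u\in I}|Z_u-Z_{t_0}|,\qquad \psi(r)=\int\min\big(1,|z|^2/r^2\big)\,\nu(dz).
$$

**Lemma 1.** $\ \mathbb P\big(\operatorname{osc}(I)>r\mid\mathcal F_{t_0}\big)\le6L\,|I|\,\psi(r)$.

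*Proof.* On $\{|z|>r\}$, the drift of $Z$ and the compensator of its jumps cancel. Indeed, by symmetry,
$$\int_{|z|>r}z\,(\rho_s(z)-1)\,\nu(dz)-\int_{|z|>r}z\,\rho_s(z)\,\nu(dz)=-\int_{|z|>r}z\,\nu(dz)=0 .$$
Hence $Z=J+A+Y$, where $J$ is the sum of the jumps larger than $r$, and $A$ and $Y$ are the two integrals defining $Z$, restricted to $|z|\le r$. Put $q=\int_{|z|\le r}|z|^2\nu(dz)$. Conditionally on $\mathcal F_{t_0}$, the bounds (3) give three estimates.

- The probability that $J$ jumps in $(t_0,t_1]$ is at most $L|I|\,\nu(|z|>r)$.
- We have $\sup_I|A-A_{t_0}|\le L|I|q$. By Markov's inequality, this supremum exceeds $r/2$ with probability at most $2L|I|q/r\le2L|I|q/r^2$.
- The martingale increment $Y_{t_1}-Y_{t_0}$ has second moment at most $L|I|q$. By Doob's inequality, $\sup_I|Y-Y_{t_0}|$ exceeds $r/2$ with probability at most $4L|I|q/r^2$.

Add these and use $\psi(r)=\nu(|z|>r)+q/r^2$. ∎

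The cancellation at the start of this proof is the reason that no further smoothness of $\varphi$ is needed.

**Lemma 2.** *Almost surely, $\dim\{H_Z\le h\}\le\beta h$ for all $h\ge0$.*

*Proof.* Fix $g>0$, and fix $p\in(0,2]$ with $\int|z|^p\nu(dz)<\infty$. Then $\psi(r)\le Cr^{-p}$. Call a dyadic interval $I$ *bad* if $\operatorname{osc}(I)>|I|^g$. By Lemma 1, the expected number of bad intervals of generation $n$ is $O(2^{npg})$. Therefore
$$\mathbb E\sum_{I\text{ bad}}|I|^\alpha<\infty\qquad\text{for every }\alpha>pg .$$
Let $3I$ be the interval concentric with $I$ and three times as long. It follows that, almost surely, the points lying in $3I$ for infinitely many bad $I$ form a set of dimension at most $pg$.

Let $t\in(0,1)$ be any other point, and let $2^{-n-1}<|u-t|\le2^{-n}$ with $n$ large. The segment between $t$ and $u$ is covered by two adjacent intervals of generation $n$, and neither is bad. So $|Z_u-Z_t|\le4\cdot2^{-ng}$, which gives $H_Z(t)\ge g$.

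Thus $\dim\{H_Z<g\}\le pg$ almost surely. Apply this to all rational $g$ and to a sequence of admissible $p$ tending to $\beta$ (take $p=2$ if $\beta=2$). Then let $g\downarrow h$. ∎

## 4. The lower bound

In this section $\beta>0$. Put $\theta_k=1/\beta+1/k$.

**Lemma 3.** *There are positive integers $n_k$ with $n_{k+1}>kn_k$ such that, almost surely, for all large $k$, every dyadic interval of generation $n_k$ contains a jump of $Z$ larger than $2^{-n_k\theta_k}$.*

*Proof.* If $\theta>1/\beta$, then
$$\nu(|z|>2^{-n\theta})\ge Ln2^n\quad\text{for infinitely many }n.\tag{4}$$
Otherwise, for $1/\theta<p<\beta$, we would have
$$\int|z|^p\nu(dz)\le\sum_{n\ge1}2^{-(n-1)\theta p}\,\nu(|z|>2^{-n\theta})<\infty,$$
contrary to the definition of $\beta$. Choose $n_k$ satisfying the inequality in (4) for $\theta=\theta_k$, with $n_{k+1}>kn_k$.

By (3), every atom $(s,z,v)$ of $N$ with $v\le1/L$ produces a jump $\Delta Z_s=z$. Consider those atoms with $|z|>2^{-n_k\theta_k}$ and with $s$ in a given interval of generation $n_k$. Their number is Poisson with mean at least $n_k$. So the probability that some interval of this generation has none is at most $2^{n_k}e^{-n_k}$. This is summable in $k$, and the Borel–Cantelli lemma applies. ∎

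**Lemma 4.** *Fix a path with the property in Lemma 3, and let $0<h\le1/\beta$. There is a probability measure $\mu$, carried by $\{H_Z\le h\}$, for which every set of dimension less than $\beta h$ is null.*

*Proof.* Put $a=\beta h\in(0,1]$ and $m_k=\lfloor n_k/a\rfloor$. Choose $k_0$ so that, for $k\ge k_0$, the property in Lemma 3 holds and $n_k\le m_k<n_{k+1}$. For these $k$, select in each interval of generation $n_k$ one jump time given by Lemma 3.

Construct nested dyadic intervals $[0,1]=I_0\supset I_1\supset\cdots$, where $I_n$ is a half of $I_{n-1}$, as follows.

- If $n_k<n\le m_k$ for some $k\ge k_0$, step $n$ is *forced*: take the half containing the selected jump time of $I_{n_k}$ (the left half in case of a tie).
- At every other step, choose the half by an independent fair coin.

Let $\tau$ be the common point of the $I_n$, and let $\mu$ be its law.

For each $k\ge k_0$, there is a jump larger than $2^{-n_k\theta_k}$ within distance $2^{-m_k}$ of $\tau$. Since $n_k\theta_k/m_k\to h$, fact (J) gives $H_Z(\tau)\le h$.

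Now let $n_k\le n<n_{k+1}$. Since $n_k\ge am_k$ and $m_{k-1}=o(n_k)$, the number of forced steps among the first $n$ is at most
$$m_{k-1}+\min(n,m_k)-n_k\le o(n)+(1-a)n .$$
So $I_n$ equals any given interval with probability at most $2^{-an+o(n)}$. An interval of length at most $2^{-n}$ meets at most three intervals of generation $n$. Hence, for each $0<\alpha<a$, we have $\mu(I)\le C_\alpha|I|^\alpha$ for all intervals $I$. Summing over covers shows that sets of dimension less than $a$ are $\mu$-null. In particular, the endpoints $0$ and $1$ carry no mass. ∎

**Proof of the Theorem for $\sigma=0$.** Here $W=0$. Fix a path satisfying Lemmas 2 and 3. By Lemma 3 and (J), $H_Z\le1/\beta$ everywhere. This settles $h>1/\beta$.

For $0<h\le1/\beta$, take $\mu$ from Lemma 4. By Lemma 2,
$$\{H_Z<h\}=\bigcup_{j\ge1}\{H_Z\le(1-1/j)h\}$$
is a countable union of sets of dimension less than $\beta h$, so it is $\mu$-null. Thus $\mu$ is carried by $\{H_Z=h\}$, which therefore has dimension at least $\beta h$. Lemma 2 gives the opposite inequality. ∎

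## 5. Adding the Brownian part

**Lemma 5.** *If $\sigma\ne0$, then almost surely $H_{Z+W}\le1/2$ everywhere in $(0,1)$.*

*Proof.* Choose $\varepsilon\in(0,1)$ with $\mathbb P(|\sigma B_1|\le3\varepsilon)\le1/8$. Call $I=[t_0,t_0+\delta]$ *quiet* if the increment of $Z+W$ over $I$ has norm at most $\varepsilon\sqrt\delta$.

For small $\delta$, the drift of $W$ contributes at most $\varepsilon\sqrt\delta$. So a quiet interval satisfies $|\sigma(B_{t_0+\delta}-B_{t_0})|\le3\varepsilon\sqrt\delta$ or $\operatorname{osc}(I)>\varepsilon\sqrt\delta$. By Lemma 1 and dominated convergence,
$$\mathbb P(I\text{ is quiet}\mid\mathcal F_{t_0})\le\frac18+6L\int\min\big(\delta,|z|^2/\varepsilon^2\big)\,\nu(dz)\le\frac14$$
for all small $\delta$, uniformly in $t_0$.

By successive conditioning, for large $n$ the probability that generation $n$ contains $n$ consecutive quiet intervals is at most $2^n4^{-n}$. Almost surely, this happens for only finitely many $n$.

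Suppose that $Z+W\in C^g(t)$ for some $t\in(0,1)$ and $g\in(1/2,1)$. Then its increments over the first $n$ intervals of generation $n$ to the right of $t$ are $O((n2^{-n})^g)=o(2^{-n/2})$. All these intervals are quiet for every large $n$, a contradiction. ∎

**Proof of the Theorem for $\sigma\ne0$.** The paths of $W$ are Hölder continuous of every order below $1/2$. Hence
$$\{H_{Z+W}=h\}=\{H_Z=h\}\qquad\text{for }0\le h<1/2 .$$
For $0<h<1/2$ this set has dimension $\beta h$: by Section 4 if $\beta>0$, and by Lemma 2 and Lemma 6 below if $\beta=0$.

Since $\beta\le2$, Lemma 2 also shows that $\{H_{Z+W}<1/2\}$ is a countable union of sets of dimension less than 1. It is therefore Lebesgue-null. By Lemma 5, $\{H_{Z+W}=1/2\}$ has full Lebesgue measure, and no larger exponent occurs. ∎

## 6. The endpoint $\beta=0$

All the cases proved in [LY] are now complete. When $\beta=0$, it remains to check that the level sets are nonempty.

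**Lemma 6.** *If $\beta=0$, then almost surely $H_Z$ takes every value $h>0$ in $(0,1)$.*

*Proof.* Since $\int|z|\,\nu(dz)<\infty$, the cancellation in Lemma 1 applies with $r=0$, and $Z$ is the sum of its jumps $\Delta_s$. The jump times are dense, because $\nu$ is infinite and every atom with $v\le1/L$ produces a jump. Also $\sum_{s<1}|\Delta_s|^\varepsilon<\infty$ for all $\varepsilon>0$, because this sum has mean at most $L\int|z|^\varepsilon\nu(dz)$. Fix such a path, and fix $h>0$.

For each jump time $s\in(0,1)$, put $\ell_s=c|\Delta_s|^{1/h}$ and $V_s=(s-\ell_s,s+\ell_s)$, where $c>0$ is so small that $2\sum\ell_s<1$. Let $K$ be the support of Lebesgue measure restricted to $[0,1]\setminus\bigcup_sV_s$. Then $K$ is nonempty, compact and has no isolated points. It misses every $V_s$, so it is nowhere dense.

Let $t\in K\cap(0,1)$ and $u\in(0,1)$. Every jump time $s$ between $t$ and $u$ satisfies $\ell_s\le|u-t|$. So, for every $\varepsilon\in(0,1)$,
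$$|Z_u-Z_t|\le\big(|u-t|/c\big)^{h(1-\varepsilon)}\sum_s|\Delta_s|^\varepsilon .$$
Thus $H_Z\ge h$ on $K\cap(0,1)$.

Let $G$ be a *gap*, that is, a bounded component of $\mathbb R\setminus K$. Up to a null set, $G$ is covered by the $V_s$ that meet it. These lie in $G$, since they miss $K$. Hence, for every $\varepsilon\in(0,1)$,
$$|G|\le2\sum_{s\in G}\ell_s\le C_\varepsilon\max_{s\in G}|\Delta_s|^{(1-\varepsilon)/h},$$
with $C_\varepsilon$ independent of $G$. So $G$ contains a jump of size at least $|G|^{h+o(1)}$ as $|G|\to0$.

Every neighbourhood of a point of $K$ contains a gap together with its endpoints. So, for each $j$, the open set
$$\bigcup_{|G|<1/j}\{t:\operatorname{dist}(t,G)<|G|\}$$
meets $K$ in a dense subset of $K$. By Baire's theorem, some $t\in K\cap(0,1)$ lies in all these sets. Fact (J), with $\delta=2|G|$, gives $H_Z(t)\le h$. Hence $H_Z(t)=h$. ∎

This completes the proof of the Theorem.

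**Remark.** Taking $\varphi\equiv1$ and $b=0$, we have also proved the theorem of Jaffard and Balança for symmetric Lévy processes $X$. This case already covers the ground state-transformed process itself, as opposed to an arbitrary weak solution of (1). Indeed, let $V$ be the potential and $\lambda_0$ the ground state eigenvalue. By the definition of the Doob transform, the law on $[0,T]$ of that process started at $x$ has density
$$\exp\Big(\lambda_0T-\int_0^TV(X_s)\,ds\Big)\frac{\varphi_0(X_T)}{\varphi_0(x)}$$
with respect to the law of $X$ started at $x$. It therefore satisfies (2) without any assumption on $\nabla\log\varphi_0$.
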